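\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\allowdisplaybreaks
\newcommand{\tr}{{\mathrm{Tr}}}
\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\PG}{{\mathrm{PG}}}
\newcommand{\wt}{{\mathtt{wt}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\bc}{{\mathbf{c}}}
\newcommand{\E}{{\mathbb{E}}}

\begin{document}
\title{The Subfield Codes of Arbitrary Ovoid Codes and Their Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding and Heng determined the prime subfield codes of the elliptic quadric codes
and the Tits ovoid codes, and found three of them to be distance-optimal. This
paper treats all ovoid codes over $\gf(r^m)$, where $r$ is any prime power and
$m\geq 2$. The weight distribution of Ding and Heng is extended to every ovoid
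and every subfield, under a normalisation that can always be reached by scaling
coordinates. For $r>2$, the subfield code of any ovoid code is shown to have
minimum distance at most $r^{2m-1}(r-1)-r^{m-1}$, with equality exactly in the
normalised case. The codes attaining this bound are dimension-optimal among all
linear codes for every $r>2$ and every $m$. For all $r$, their minimum distance
is within $r^{m-3}$ of the largest possible. In particular, the
$[r^4+1,7,r^4-r^3-r]$ codes are optimal for every prime power $r>2$.
\end{abstract}

\section{Introduction}

By an $[n,k,d]$ code over $\gf(q)$ we mean a linear code of length $n$,
dimension $k$ and minimum Hamming distance $d$. Its \emph{weight distribution}
records the number of codewords of each weight. The code is
\emph{distance-optimal} if $d$ cannot be increased with $n$ and $k$ fixed, and
\emph{dimension-optimal} if $k$ cannot be increased with $n$ and $d$ fixed. As
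in \cite{DH}, we call it \emph{optimal} when it has both properties.

Let $q>2$. An \emph{ovoid} of $\PG(3,\gf(q))$ consists of $q^2+1$ points, no
three on a line. Choosing a vector on each of these points gives the columns of
a generator matrix of a $[q^2+1,4,q^2-q]$ code, called an \emph{ovoid code}.
Every code with these parameters arises in this way, and its nonzero weights are
$q^2-q$ and $q^2$ \cite[p.~192]{Bier}.

Throughout this paper, $r$ is a prime power, $m\geq 2$, and
$$
q=r^m,\qquad s=r-1,\qquad d_0=r^{2m-1}(r-1)-r^{m-1}=\frac{sq^2-q}{r}.
$$
A code $\C$ over $\gf(q)$ has a subfield code $\C^{(r)}$ over $\gf(r)$ (see
Section \ref{sec-sub}). Ding and Heng \cite{DH} considered prime $r$ and one
particular choice of vectors on the elliptic quadrics and the Tits ovoids. They
proved that $\C^{(r)}$ is then a six-weight $[q^2+1,3m+1,d_0]$ code with dual
distance $4$, and compared the cases $q=4,8,9$ with the code tables. They also
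observed that other ovoid codes can have very different subfield codes. This
leaves two questions. Which ovoid codes have the best subfield codes? Are these
subfield codes optimal in general?

The objective of this paper is to study both questions. We call an ovoid code
\emph{normalised} (over $\gf(r)$) if it has a codeword of weight $q^2$ with all
entries in $\gf(r)$. The elliptic quadric codes and Tits ovoid codes of
\cite{DH} are normalised, as they contain $(1,\ldots,1,0)$. Our main results are
the following.

\begin{theorem}\label{th-main}
Let $\C$ be any ovoid code over $\gf(q)$, and let $\C^{(r)}$ have parameters
$[q^2+1,k,d]$.
\begin{enumerate}
\item We have $3m+1\leq k\leq 4m$.
\item If $\C$ is normalised, then $k=3m+1$, $d=d_0$, and $\C^{(r)}$ has the
weight distribution in Table \ref{tab-1}.
\item If $r>2$ and $\C$ is not normalised, then $d<d_0$.
\item If $r>2$, there is no $[q^2+1,3m+2,d_0]$ code over $\gf(r)$.
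\item Every $[q^2+1,3m+1]$ code over $\gf(r)$ has minimum distance at most
$d_0+\lfloor r^{m-3}\rfloor$.
\end{enumerate}
\end{theorem}

The five parts are proved in Theorems \ref{th-dim}, \ref{th-wd},
\ref{th-extremal}, \ref{th-dimopt} and \ref{th-distopt}, respectively. For
$r>2$ they answer the first question completely, and they give
dimension-optimality for all $m$ and optimality for $m=2$. Parts 3 and 4 are
false for $r=m=2$ (see Example \ref{ex-17}).

\section{Subfield codes and their properties}\label{sec-sub}

\subsection{Definition and basic properties}

Let $\tr$ be the trace from $\gf(q)$ to $\gf(r)$. Let $\C$ be an ovoid code
whose generator matrix has columns $v_1,\ldots,v_n\in\gf(q)^4$, where $n=q^2+1$,
and let $\cO$ be the corresponding ovoid. Expanding the entries of this matrix
in a basis of $\gf(q)$ over $\gf(r)$ gives a $4m\times n$ matrix, whose row
space is the \emph{subfield code} $\C^{(r)}$. By \cite[Theorem 2.5]{DH},
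$$
\C^{(r)}=\{\bc(u):u\in\gf(q)^4\},\qquad
\bc(u)=(\tr(u\cdot v_1),\ldots,\tr(u\cdot v_n)).
$$
Let $W$ be the $\gf(r)$-span of $v_1,\ldots,v_n$, and put
$$
K=\{u\in\gf(q)^4:\bc(u)=0\}.
$$
The $\gf(r)$-spaces $W$ and $K$ are the annihilators of each other under the
nondegenerate form $\tr(u\cdot v)$. Hence the dimension $k$ of $\C^{(r)}$
satisfies
$$
r^k=|W|=q^4/|K|,
$$
and $\C^{(r)}$ consists of the words $(\phi(v_1),\ldots,\phi(v_n))$ with $\phi$
a $\gf(r)$-linear form on $W$.

Dividing each coordinate by the corresponding nonzero entry of a codeword of
weight $q^2$ shows that every ovoid code is monomially equivalent to a
normalised one. Such a scaling can change the parameters of $\C^{(r)}$. A
scaling by elements of $\gf(r)^*$ preserves its weight distribution.

\subsection{Historical information and remarks}

After \cite{DH}, subfield codes were determined for hyperovals and conics
\cite{HD}, for maximal arcs \cite{HDW}, and for codes defined by special
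functions \cite{Xu,FM}. These works start from specified generator matrices,
whereas Section \ref{sec-all} compares all ovoid codes. Parameters close to ours
occur for the $[q^2-1,3m+1,\geq d_0-1]$ BCH codes \cite{DFZ} and for the binary
$[q^2,3m+1,d_0]$ codes of bent vectorial functions \cite{DMT}. To our knowledge,
the optimality of the codes of \cite{DH} was known only in small cases.

Lemma \ref{lem-cubic} with $R=\emptyset$ is a slightly weakened form of
Levenshtein's third bound \cite{Lev}; see \cite{BDS} for refinements of that
bound. Linear programming was also used in \cite{FKLS} to prove that the codes
of the Desarguesian ovoids of $Q^+(7,q)$ are length-optimal. What we add is the
term involving $R$, through which the geometry of $\cO$ enters the bound.
Theorem \ref{th-heavy} follows the idea of the Grey--Rankin bound
\cite[Ch.~17]{MS}. The congruence used for $m=2$ in Theorem \ref{th-distopt} is
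of a kind familiar from extension theorems such as \cite{HL}.

\section{Auxiliary results}\label{sec-aux}

In this section, we record one geometric fact and prove the inequalities needed
later.

For nonzero $u\in\gf(q)^4$, let $\pi_u$ be the plane $u\cdot v=0$. Since the
nonzero weights of $\C$ are $q^2$ and $q^2-q$, a plane contains either $1$ or
$q+1$ points of $\cO$. In the first case, both $\pi_u$ and $u$ are called
\emph{tangent}. The next lemma is classical.

\begin{lemma}\label{lem-line}
A line containing exactly $j$ points of $\cO$ lies in exactly $2-j$ tangent
planes.
\end{lemma}

\begin{IEEEproof}
Suppose that $t$ of the $q+1$ planes through the line are tangent. Counting the
points of $\cO$ gives $q^2+1=j+(q+1)(q+1-j)-tq$, so $t=2-j$.
\end{IEEEproof}

In the rest of this section, $W$ is any finite vector space over $\gf(r)$ and
$v_1,\ldots,v_n$ are any nonzero vectors of $W$. If they span $W$, the words
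$(\phi(v_i))_{i=1}^n$, with $\phi$ in the dual space $W^*$, form a code of
dimension $\dim W$. Every linear code without a zero coordinate has this form.
In proving upper bounds we may always assume that there is no zero coordinate,
since replacing a zero column of a generator matrix by a nonzero one decreases
no weight.

Let $S$ be the multiset of the $D=sn$ vectors $xv_i$ with $x\in\gf(r)^*$, and
let $\chi$ be a nontrivial additive character of $\gf(r)$. For $\phi\in W^*$,
put
\begin{equation}\label{eq-f}
f(\phi)=\sum_{v\in S}\chi(\phi(v))=D-r\,|\{i:\phi(v_i)\neq 0\}|.
\end{equation}
We write $\E$ for the average over $W^*$.

\begin{lemma}\label{lem-moments}
We have $\E f=0$, $\E f^2\geq D$ and $\E f^3\geq (s-1)D$. Consequently, for real
numbers $\alpha,\lambda$ with $2\alpha\geq\lambda$,
\begin{equation}\label{eq-moments}
\E\,(\lambda-f)(\alpha+f)^2\leq\lambda\alpha^2-(2\alpha-\lambda+s-1)D.
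\end{equation}
\end{lemma}

\begin{IEEEproof}
By orthogonality, $\E f^j$ counts the ordered $j$-tuples from $S$ with sum zero.
The multiples of a single $v_i$ supply $s$ such pairs and $s(s-1)$ such triples.
Expanding the left side of (\ref{eq-moments}) gives the last claim.
\end{IEEEproof}

We call a set $R\subseteq W\setminus\{0\}$ \emph{admissible} if the following
hold:
\begin{itemize}
\item $R=-R$, and $R$ is disjoint from $S$ and from $S+S$;
\item for each $w\in R$ there are at least $s$ elements $v\in S$ with
$w+v\in R$.
\end{itemize}
The empty set is always admissible.

\begin{lemma}\label{lem-cubic}
Suppose that $v_1,\ldots,v_n$ span $W$ and define an $[n,k,\geq d]$ code. Put
$\lambda=D-rd$ and assume that $s<\lambda<\sqrt D$. Then every admissible set
$R$ satisfies
$$
\frac{r^k}{rd}+\frac{|R|}{\lambda-s}\leq\frac{D(\lambda+1)^2}{\lambda\Delta},
\qquad\mbox{where }\Delta=D+(s-1)\lambda-\lambda^2>0.
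$$
\end{lemma}

\begin{IEEEproof}
The function $g(\phi)=\sum_{w\in R}\chi(\phi(w))$ is real. Counting tuples with
sum zero gives
$$
\E g=\E fg=\E f^2g=0,\qquad \E g^2=|R|,\qquad \E fg^2\geq s|R|.
$$
Take $\alpha=D/\lambda>\lambda$. By (\ref{eq-moments}), for every real $\gamma$,
$$
\E\,(\lambda-f)(\alpha+f-\gamma g)^2\leq
-\frac{D\Delta}{\lambda}+\gamma^2(\lambda-s)|R|.
$$
Every $\phi\neq0$ has $f(\phi)\leq\lambda$ and so contributes a nonnegative term
to the left side. Put
$$
X=\frac{r^k}{rd},\qquad Y=\frac{|R|}{\lambda-s},\qquad
B=\alpha+D=\frac{D(\lambda+1)}{\lambda}.
$$
The form $\phi=0$ contributes $-(B-\gamma|R|)^2/X$. Hence
$$
\frac{D\Delta}{\lambda}\leq\frac{(B-\gamma|R|)^2}{X}+\gamma^2(\lambda-s)|R|.
$$
For $\gamma=B/((\lambda-s)(X+Y))$ the right side equals $B^2/(X+Y)$. This gives
the stated bound on $X+Y$.
\end{IEEEproof}

\begin{lemma}\label{lem-d0}
Let $r>2$. For a $[q^2+1,k,\geq d_0]$ code as above and an admissible set $R$,
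we have
$$
\frac{r^k}{q(sq-1)}+\frac{|R|}{q}\leq L<q\ell,
$$
where
$$
L=\frac{s(q^2+1)(q+r)^2}{q(q+s)((s-1)q-r)},\qquad
\ell=\frac{s(q+r+2)}{(s-1)q-r}.
$$
\end{lemma}

\begin{IEEEproof}
Apply Lemma \ref{lem-cubic} with $d=d_0$. Here $\lambda=q+s\leq 11q/9<\sqrt D$
and $\Delta=q((s-1)q-r)$, which gives the first inequality. The second follows
from
$$
q^2(q+s)(q+r+2)-(q^2+1)(q+r)^2=q^2(q+r-2)-(q+r)^2>0.
$$
\end{IEEEproof}

\section{The subfield codes of normalised ovoid codes}

In this section, we determine the subfield codes of all normalised ovoid codes
and compare them with arbitrary linear codes.

\subsection{The weight distribution}

\begin{theorem}\label{th-wd}
Let $\C$ be a normalised ovoid code over $\gf(q)$. Then $\C^{(r)}$ is a
six-weight $[q^2+1,3m+1,d_0]$ code with the weight distribution in Table
\ref{tab-1}.
\end{theorem}

\begin{table}[ht]
\begin{center}
\caption{The weight distribution of $\C^{(r)}$ for a normalised ovoid code}
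\label{tab-1}
\begin{tabular}{cc}\hline
Weight & Multiplicity\\ \hline
$0$ & $1$\\
$d_0$ & $r^{2m}(r^{m-1}-1)(r-1)$\\
$d_0+1$ & $r^{3m-1}(r-1)^2$\\
$r^{2m-1}(r-1)$ & $r(r^{2m}-1)$\\
$d_0+r^m$ & $r^{2m}(r^{m-1}-1)$\\
$d_0+r^m+1$ & $r^{3m-1}(r-1)$\\
$r^{2m}$ & $r-1$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{IEEEproof}
After reordering the columns and scaling them by elements of $\gf(r)^*$, there
is a vector $a$ with $a\cdot v_i=1$ for $i<n$ and $a\cdot v_n=0$. For
$u\notin\gf(q)a$ and $t\in\gf(q)$, let $\nu(t)$ be the number of $i<n$ with
$u\cdot v_i=t$, that is, with $v_i$ in $\pi_{u-ta}$. The planes $\pi_{u-ta}$ and
the tangent plane $\pi_a$ are all the planes through the line $\pi_a\cap\pi_u$.
There are three cases.
\begin{enumerate}
\item Let $u=\beta a$. Then $\wt(\bc(u))$ is $0$ if $\tr(\beta)=0$, and $q^2$
otherwise.
\item Let $u$ be one of the $q^3-q$ vectors outside $\gf(q)a$ with
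$u\cdot v_n=0$. The line contains one point of $\cO$, so $\nu(t)=q$ for all $t$
by Lemma \ref{lem-line}. Thus $\wt(\bc(u))=q^2-q^2/r$.
\item Let $u\cdot v_n\neq0$. The line misses $\cO$. By Lemma \ref{lem-line},
$\nu(t_u)=1$ for exactly one element $t_u$, and $\nu(t)=q+1$ for $t\neq t_u$.
The first $q^2$ coordinates of $\bc(u)$ therefore have weight
$q^2-(q+1)q/r=d_0$ if $\tr(t_u)\neq0$, and $d_0+q$ if $\tr(t_u)=0$. The last
coordinate is $\tr(u\cdot v_n)$. Adding $\beta a$ to $u$ adds $\beta$ to $t_u$
and fixes $u\cdot v_n$. Hence $(u\cdot v_n,t_u)$ takes each value in
$\gf(q)^*\times\gf(q)$ exactly $q^2$ times.
\end{enumerate}
It follows that $|K|=q/r$ and $k=3m+1$. Dividing the number of vectors $u$ of
each kind by $q/r$ gives Table \ref{tab-1}.
\end{IEEEproof}

\subsection{Dimension-optimality}

\begin{theorem}\label{th-dimopt}
Let $r>2$. A linear code over $\gf(r)$ of length $q^2+1$ and minimum distance at
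least $d_0$ has dimension at most $3m+1$.
\end{theorem}

\begin{IEEEproof}
Otherwise $r^k\geq r^2q^3$, and Lemma \ref{lem-d0} with $R=\emptyset$ gives
$r^2q/(sq-1)<\ell$. For $q=9$ this reads $81/17<14/3$, which is false. In all
other cases $(2s-3)q>r^2+4r-2$, which is equivalent to $\ell<3$. But
$r^2q/(sq-1)>r^2/s>3$.
\end{IEEEproof}

\subsection{Distance-optimality}

We first bound a cubic moment of any code with minimum distance greater than
$d_0$.

\begin{lemma}\label{lem-sigma}
Consider a $[q^2+1,3m+1,\geq d_0+1]$ code over $\gf(r)$ without a zero
coordinate. Put $y(\bc)=\wt(\bc)-d_0-1$ and
$$
\Sigma=\sum_{\bc\neq0}y(\bc)(q-y(\bc))^2.
$$
Then $r^3\Sigma\leq M$, where
\begin{eqnarray*}
M&=&sq^6-3s^2q^5+(2s^3-2s^2+1)q^4+(3s^3-2s^2-5s-1)q^3\\
&&+\,rs(4s+1)q^2+r^2(2s-1)q+r^3.
\end{eqnarray*}
\end{lemma}

\begin{IEEEproof}
Take $\lambda=q-1$ and $\alpha=sq+1$ in (\ref{eq-moments}), so that
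$\lambda-f=ry$ and $\alpha+f=r(q-y)$. Multiplying by $rq^3$ and moving the term
$\phi=0$ to the right, we obtain
$$
r^3\Sigma\leq(sq^2-q+r)(sq^2+sq+r)^2
-rq^3\left(s(s-1)q^3+2s^2q^2+r(2s-1)q+r^2\right)=M.
$$
\end{IEEEproof}

\begin{theorem}\label{th-distopt}
Every $[q^2+1,3m+1]$ code over $\gf(r)$ has minimum distance at most
$d_0+\lfloor r^{m-3}\rfloor$. In particular, for $m=2$ the codes of Theorem
\ref{th-wd} are distance-optimal for all $r$, and optimal for all $r>2$.
\end{theorem}

\begin{IEEEproof}
Suppose that a code without a zero coordinate violates the bound.

\emph{The case $m\geq3$.} Put $\sigma=1-r^{-2}$ and $\mu=\sigma q$, so that
$\mu\geq r^3-r\geq3r$. We apply Lemma \ref{lem-cubic} with $R=\emptyset$ and
$d=d_0+r^{m-3}+1$. Then
$$
\lambda=\mu-1,\qquad rd=sq^2+r-\mu\leq s(q^2-1),\qquad
\Delta=sq^2-\mu^2+r\mu.
$$
Since $s\leq r\sigma^2$, we have $sq^2-\mu^2\leq s\mu^2\leq r\mu(\mu-1)$. Hence
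$\lambda\Delta\geq\mu(sq^2-\mu^2)$, and the lemma gives
$$
rq^3\leq\frac{rdD\mu^2}{\lambda\Delta}<\frac{s^2q^4\mu}{sq^2-\mu^2}
=\frac{s^2\sigma}{s-\sigma^2}\,q^3.
$$
This contradicts the identity $r(s-\sigma^2)-s^2\sigma=s/r^3$.

\emph{The case $m=2$.} Replace the columns one at a time by copies of $v_1$. The
least weight given by a nonzero form changes by at most one in each step and
ends at $0$. We may therefore assume that the minimum distance is exactly
$d=d_0+1=r^4-r^3-r+1$. Let $\bc_0$ be a codeword of weight $d$, given by a form
$\phi_0$.

If $r=2$, the residual code of $\bc_0$ is a $[10,6,\geq4]$ code
\cite[Sec.~2.7]{HP}. Puncturing it gives a $[9,6,\geq3]$ code, which violates
the sphere-packing bound. Assume now that $r>2$.

The six-dimensional space $\ker\phi_0$ contains exactly $r^3+r$ of the columns.
Let $f'$ be the function (\ref{eq-f}) for this space and these columns, and put
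$D'=s(r^3+r)$. The nonzero forms on $\ker\phi_0$ correspond to the nonzero
cosets $\bc+\gf(r)\bc_0$ in the code. If $\bc$ has weight $w'$ outside the
support of $\bc_0$, then
$$
Y:=\sum_{t\in\gf(r)}y(\bc+t\bc_0)=rw'+sd-rd=q-1-f'.
$$
Now $Y\geq0$, and $f'=D'-rw'$ is divisible by $r$. Hence $f'\leq q-r=rs$ at
every nonzero form. If $f'>0$, then $r\leq f'\leq rs$, and the coset contributes
to $\Sigma$ at least
$$
Y(q-Y)^2\geq(q-1-f')f'^2\geq rs^2f'.
$$
The last step holds because the concave function $(q-1-x)x$ is at least $rs^2$
at $x=r$ and at $x=rs$.

For $x\leq rs$ we have $\max(x,0)\geq x(x+2rs)^2/(3rs)^2$. Sum this over the
nonzero forms and use Lemma \ref{lem-moments}. Since
$(D'+2rs)^2=r^6s^2(1+3r^{-2})^2<2r^7s$, we obtain
$$
\sum_{\phi\neq0}\max(f'(\phi),0)\geq
\frac{4r^7sD'-D'(D'+2rs)^2}{9r^2s^2}>\frac{2(r^2+1)}{9}\,r^6>sr^6.
$$
Thus $r^3\Sigma>s^3r^{10}=s^3q^5$. On the other hand, $q=r^2$ and $s\geq2$ give
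\begin{eqnarray*}
\frac{s^3q^5-M}{q^4}&=&s(s-1)(s^2+1)-1-\frac{3s^3-2s^2-5s-1}{r^2}
-\frac{s(4s+1)}{r^3}-\frac{r(2s-1)+1}{r^5}\\
&>&5s-1-3s-1-1\ >\ 0.
\end{eqnarray*}
This contradicts Lemma \ref{lem-sigma}. The claim on optimality follows with
Theorem \ref{th-dimopt}.
\end{IEEEproof}

The term $r^{m-3}$ can be removed for codes which, like those of Theorem
\ref{th-wd}, have a codeword of almost full weight.

\begin{theorem}\label{th-heavy}
For all $r$ and $m$, a $[q^2+1,3m+1]$ code over $\gf(r)$ with a codeword of
weight at least $q^2$ has minimum distance at most $d_0$.
\end{theorem}

\begin{IEEEproof}
Suppose not, and use the notation of Lemma \ref{lem-sigma}. The $s$ nonzero
multiples of the given codeword have $ry\geq q^2+q-r\geq rq$. As $y(q-y)^2$ is
increasing for $y\geq q$,
\begin{eqnarray*}
r^3\Sigma-M&\geq&s(q^2+q-r)(q^2-sq-r)^2-M\\
&=&r\left(sq^5-r^2q^4+(2s^2+2s+1)q^3-rs(s-2)q^2-r^2(2s-1)q-r^3\right).
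\end{eqnarray*}
This is positive, because $sq^5\geq r^2q^4$ and the terms $2s^2q^3$, $2sq^3$,
$q^3$ exceed $rs(s-2)q^2$, $r^2(2s-1)q$, $r^3$, respectively. This contradicts
Lemma \ref{lem-sigma}.
\end{IEEEproof}

\begin{example}
Let $\C$ be a normalised ovoid code.
\begin{enumerate}
\item For $r=4$ and $m=2$, the code $\C^{(4)}$ is an optimal $[257,7,188]$ code
with weight enumerator
$$1+2304z^{188}+9216z^{189}+1020z^{192}+768z^{204}+3072z^{205}+3z^{256}.$$
\item For $r=5$ and $m=2$, the code $\C^{(5)}$ is an optimal $[626,7,495]$ code.
\item For $r=3$ and $m=3$, the code $\C^{(3)}$ is a $[730,10,477]$ code. There
is no ternary $[730,11,477]$ or $[730,10,479]$ code.
\end{enumerate}
\end{example}

\section{The subfield codes of arbitrary ovoid codes}\label{sec-all}

Let $\C$ now be any ovoid code, with $W$ and $K$ as in Section \ref{sec-sub},
and let $\C^{(r)}$ have parameters $[n,k,d]$. Define
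$$
W_i=W\cap\gf(q)v_i,\qquad R=\bigcup_{i=1}^n\left(W_i\setminus\gf(r)v_i\right).
$$
Let $z$ be the number of vectors of $K$ that are zero or tangent.

\subsection{The dimension and the dual code}

\begin{lemma}\label{lem-R}
The set $R$ is admissible, and
$$
|R|=q^2+q+\frac{q^2(q-z)}{|K|}-r(q^2+1).
$$
\end{lemma}

\begin{IEEEproof}
Clearly $R=-R$ and $R\cap S=\emptyset$. Let $x,x'\in\gf(r)^*$. The sum
$xv_i+x'v_j$ lies in $\gf(r)v_i$ if $i=j$. If $i\neq j$, it spans a third point
on the line through $v_i$ and $v_j$, and this point is not in $\cO$. In neither
case is the sum in $R$. Finally, $W_i\setminus\gf(r)v_i$ is invariant under
adding $xv_i$. So $R$ is admissible.

Since $W$ is the annihilator of $K$,
$$
|W_i|=\frac1{|K|}\sum_{x\in\gf(q)}\sum_{u\in K}\chi(\tr(xu\cdot v_i))
=\frac q{|K|}\,|\{u\in K:u\cdot v_i=0\}|.
$$
The number of pairs $(u,i)$ with $u\in K$ and $u\cdot v_i=0$ is
$$
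(q^2+1)+(z-1)+(|K|-z)(q+1)=(q+1)|K|+q(q-z).
$$
The formula follows from $|R|=\sum_i(|W_i|-r)$.
\end{IEEEproof}

\begin{theorem}\label{th-dim}
For every ovoid code, $3m+1\leq k\leq4m$. Each of these values occurs in every
monomial equivalence class of ovoid codes. Unless $r=2$ and $k=4m$, the dual of
$\C^{(r)}$ is a distance-optimal $[n,n-k,4]$ code.
\end{theorem}

\begin{IEEEproof}
If $|K|\geq q$, then $z\geq1$ and Lemma \ref{lem-R} give
$|R|\leq2q^2-r(q^2+1)<0$. Hence $1\leq|K|\leq q/r$, which is the first claim.

Take a normalised code in the class, with $a$ as in the proof of Theorem
\ref{th-wd}. Let $0\leq j<m$, and let $1,\theta_1,\ldots,\theta_j\in\gf(q)$ be
linearly independent over $\gf(r)$. Replace $v_i$ by $\theta_iv_i$ for
$i\leq j$. The unchanged columns still span $W$, since $j<d_0$. The new columns
are independent modulo $W$, since $a\cdot\theta_iv_i=\theta_i$ and
$a\cdot W=\gf(r)$. The new subfield code thus has dimension $3m+1+j$.

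Any three columns are independent, so the dual distance is at least $4$. Outside
the excluded case, $\binom n2s^2>r^k$, and the sphere-packing bound rules out an
$[n,n-k,5]$ code.
\end{IEEEproof}

\subsection{The case $r=2$}

\begin{theorem}\label{th-binary}
Let $r=2$. For every ovoid code, $d\leq d_0+\lfloor2^{m-3}\rfloor$. If
$k\geq4m-1$, then $d\leq d_0$.
\end{theorem}

\begin{IEEEproof}
For the first claim, apply Theorem \ref{th-distopt} to a subcode of dimension
$3m+1$. For the second, we may then assume that $q\geq8$. If $d>d_0$, Lemma
\ref{lem-cubic} with $\lambda=q-1$ gives
$$
\frac{q^4}{2(q^2-q+2)}+\frac{|R|}{q-2}\leq\frac{q(q^2+1)}{2(q-1)}
<\frac{q^2+q+4}2.
$$
The first term exceeds $(q^2+q-2)/2$, so $|R|<3(q-2)$. But $z\leq|K|\leq2$, and
Lemma \ref{lem-R} gives $|R|>q^2(q-4)/2$, a contradiction.
\end{IEEEproof}

\begin{example}\label{ex-17}
For even $q$, the $(q^2+1)$-th roots of unity in $\gf(q^4)$ are the columns of a
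cyclic ovoid code \cite{Ding}. Its binary subfield code is the dual of the
Zetterberg code. It has dimension $4m$, and its weights were determined in
\cite{LW}. For $q=4$ it is a $[17,8,6]$ code, while $d_0=6$ and $3m+1=7$. Hence
the condition $r>2$ cannot be dropped from parts 3 and 4 of Theorem
\ref{th-main}.
\end{example}

\subsection{The case $r>2$}

The next two lemmas deal with the cases in which $K$, or a hyperplane of $K$,
lies in a one-dimensional $\gf(q)$-subspace.

\begin{lemma}\label{lem-A}
Let $r>2$, $k=3m+1$ and $K\subseteq\gf(q)a$ for some vector $a$. Then either
$\C$ is normalised or $d<d_0$.
\end{lemma}

\begin{IEEEproof}
As $|K|=q/r$, we can scale $a$ so that $K=\{\beta a:\tr(\beta)=0\}$. Then
$a\cdot v_i\in\gf(r)$ for all $i$. If $a$ is tangent, $\C$ is normalised.

Otherwise $\pi_a$ contains $q+1$ points of $\cO$. Only $\binom{q+1}2+q+1$ of its
$q^2+q+1$ lines meet $\cO$, so some line $\pi_a\cap\pi_b$ misses $\cO$. By Lemma
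\ref{lem-line}, the plane $\pi_{b-ta}$ is tangent for exactly two values
$t=t_1,t_2$.

The $q+1$ columns in $\pi_a$ have $b\cdot v_i\neq0$. Averaged over
$\beta\in\gf(q)^*$, the number of them with $\tr(\beta b\cdot v_i)=0$ is
$(q+1)(q/r-1)/(q-1)>1$. Fix $\beta$ for which this number is at least $2$. Since
$r>2$, there is $\delta\in\gf(q)$ whose trace differs from $\tr(\beta t_1)$ and
$\tr(\beta t_2)$.

At a column $v_i$ in $\pi_{b-ta}$, the nonzero codeword
$\bc(\beta b-\delta a)$ has the entry
$(a\cdot v_i)(\tr(\beta t)-\tr(\delta))$. It therefore vanishes on $q/r$ of
these planes, none of which is tangent. In total it has at least
$(q+1)q/r+2=n-d_0+1$ zeros.
\end{IEEEproof}

\begin{lemma}\label{lem-B}
Let $r>2$ and $m\geq3$. Suppose that $K=Ha\oplus\gf(r)b$, where $a,b$ are
independent over $\gf(q)$ and $H$ is an $(m-2)$-dimensional $\gf(r)$-subspace of
$\gf(q)$. Then $d<d_0$.
\end{lemma}

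\begin{IEEEproof}
Let $A\subseteq\gf(q)$ be the annihilator of $H$ under the trace form, so that
$\dim A=2$. Put $x_i=a\cdot v_i$ and $y_i=b\cdot v_i$. Then $x_i\in A$ and
$\tr(y_i)=0$.

Choose an ordered basis $(\epsilon,\epsilon')$ of $A$ uniformly at random, and
then $\beta\in\gf(q)$ uniformly subject to $\tr(\beta\epsilon)\neq0$. The vector
$u=\beta a+(\epsilon'/\epsilon)b$ is not in $K$, and the $i$-th entry of
$\bc(u)$ is
$$
\tr(\beta x_i)+\tr(y_i\epsilon'/\epsilon).
$$
Let $p_i$ be the probability that this entry is zero. We distinguish three
cases.
\begin{enumerate}
\item If $x_i=y_i=0$, then $rp_i-1=s$.
\item Let $x_i\neq0$ and $t=y_i/x_i$. With probability $r/(r+1)$ we have
$x_i\notin\gf(r)\epsilon$, and then the entry is uniform on $\gf(r)$. Otherwise
$x_i=\xi\epsilon$ with $\xi\in\gf(r)^*$. Then the first summand is uniform on
$\gf(r)^*$ and the second equals $\xi\tr(t\epsilon')$. As $\tr(t\epsilon)=0$,
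the second summand vanishes exactly when $t\in H$. Hence
$$
rp_i-1=\left\{\begin{array}{ll}
1/(r^2-1)&\mbox{ for }t\notin H,\\
-1/(r+1)&\mbox{ for }t\in H.
\end{array}\right.
$$
\item Let $x_i=0$ and $y_i\neq0$. Then $rp_i-1\geq-\eta$, where $\eta=1$ for
$m\geq4$ and $\eta=1/(r+1)$ for $m=3$. Only $m=3$ needs proof. Here $H=\gf(r)h$
for some $h$, and $y_i/h\in A$. The entry vanishes when $\epsilon$ is a
$\gf(r)$-multiple of $y_i/h$, so $p_i\geq1/(r+1)$.
\end{enumerate}
Let the line $\pi_a\cap\pi_b$ contain $j$ points of $\cO$, and put $e=q+1-j$.
Each plane through this line contains $e$ further points of $\cO$, except for at
most two tangent planes, which contain $e-q$. Since $|H|=q/r^2$,
\begin{eqnarray*}
\sum_{i=1}^n(rp_i-1)&\geq&js+\frac{(q-q/r^2)e-2q}{r^2-1}
-\frac{qe}{r^2(r+1)}-\eta e\\
&=&js+\left(\frac q{r(r+1)}-\eta\right)e-\frac{2q}{r^2-1}\\
&\geq&s(q+1)-\frac{2q}{r^2-1}\ >\ q+s.
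\end{eqnarray*}
The left side is the expected value of $sn-r\,\wt(\bc(u))$, and $q+s=sn-rd_0$.
So some nonzero codeword has weight less than $d_0$.
\end{IEEEproof}

We can now determine the ovoid codes with the best subfield codes.

\begin{theorem}\label{th-extremal}
Let $r>2$, and let $\C$ be any ovoid code over $\gf(q)$. Then $\C^{(r)}$ has
minimum distance at most $d_0$, with equality if and only if $\C$ is normalised.
\end{theorem}

\begin{IEEEproof}
By Theorem \ref{th-wd}, it suffices to derive a contradiction from the
assumption that $d\geq d_0$ and $\C$ is not normalised. Theorems \ref{th-dimopt}
and \ref{th-dim} give $k=3m+1$, so $|K|=q/r$. For nonzero $a\in K$, put
$K_a=K\cap\gf(q)a$. By Lemmas \ref{lem-A} and \ref{lem-B},
\begin{equation}\label{eq-Ka}
r\leq|K_a|\leq|K|/r^2.
\end{equation}
In particular, $m\geq4$. Lemmas \ref{lem-d0} and \ref{lem-R} give
\begin{equation}\label{eq-key}
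\frac{rq^2}{sq-1}+q+1-\frac rq-rz\leq L<q\ell.
\end{equation}

We next bound $z$. Suppose that $a\in K$ is tangent, and let
$b\in K\setminus K_a$. The vectors of $b+K_a$ define distinct planes through the
line $\pi_a\cap\pi_b$, all different from $\pi_a$. By Lemma \ref{lem-line}, at
most one of them is tangent. With (\ref{eq-Ka}), this gives
$$
z\leq|K_a|+\frac{|K|}{|K_a|}-1\leq\frac q{r^2}+s.
$$
If $K$ has no tangent vector, then $z=1$ and the final bound still holds.
Substituting it into (\ref{eq-key}), we obtain
\begin{equation}\label{eq-ell}
\ell>\frac rs+1-\frac1r-\frac{rs}q=2+\frac1{rs}-\frac{rs}q.
\end{equation}
There are three cases.
\begin{enumerate}
\item Let $r\geq4$. Since $q\geq r^4$, (\ref{eq-ell}) gives $\ell>2$. This is
equivalent to $(s-2)q<r^2+3r-2$, which is false.
\item Let $r=3$ and $m\geq5$. Then $\ell=2+16/(q-3)$, and (\ref{eq-ell}) becomes
$16/(q-3)+6/q>1/6$. This is false for $q\geq243$.
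\item Let $r=3$ and $m=4$. Then $|K|=27$, and $|K_a|=3$ for all nonzero $a\in K$
by (\ref{eq-Ka}). The one-dimensional subspaces of $K$ form a plane
$\PG(2,\gf(3))$, and distinct points of it define distinct planes $\pi_u$. By
Lemma \ref{lem-line}, no three of the points given by tangent vectors are
collinear. An arc of $\PG(2,\gf(3))$ has at most four points, so $z\leq9$. The
left side of (\ref{eq-key}) is then at least $19683/161+55-1/27>177$, whereas
$$
L=\frac{2\cdot6562\cdot84^2}{81\cdot83\cdot78}<177.
$$
\end{enumerate}
Each case is contradictory, and the theorem follows.
\end{IEEEproof}

\section{Concluding remarks}

For $r>2$, the normalised ovoid codes are exactly the ovoid codes whose subfield
codes have the largest minimum distance. These subfield codes all have the same
weight distribution, and no linear code of the same length and minimum distance
has a larger dimension. The proofs use only the intersection numbers of an
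ovoid with lines and planes, so they do not depend on a classification of
ovoids.

Two problems are not settled here. The first is whether the $[q^2+1,3m+1,d_0]$
codes are distance-optimal among all linear codes when $m\geq3$. A better code
could gain at most $r^{m-3}$ in distance and could have no codeword of weight
$q^2$ or more. For $r>2$ it could not be the subfield code of an ovoid code. The
second is the binary case with $m\geq3$. There we have not decided
dimension-optimality, and for ovoid codes that are not normalised and have
$k\leq4m-2$, our general bound is only $d\leq d_0+2^{m-3}$.

\end{document}
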